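\documentclass[11pt,leqno]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\title{A short construction of crossed homomorphisms extending
Morita's and Johnson's homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{maincorollary}[maintheorem]{Main Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lal}{\mathfrak{l}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mod}{\mathit{Mod}}
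\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\exd}{\widetilde{d^2}}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\maketitle

\begin{abstract}
M.~Day proved that the $k$th Morita homomorphism, and with it the $k$th
Johnson homomorphism, extends to a crossed homomorphism from the mapping
class group to a finite-dimensional vector space. We give a short proof.
It consists of carrying out Morita's definition in the tensor product of
the bar resolution with the singular chains of a nilpotent Lie group.
Projection to the first factor returns Morita's homomorphism, and
integration over the second gives the extension. Neither homotopies of
surfaces nor a natural chain map from group chains to Lie algebra chains
is needed.
\end{abstract}

\section{Introduction}\label{se:intro}

Let $\Sigma$ be a compact connected oriented surface of genus $g\geq 3$
with one boundary circle, and let $\Mod$ be its mapping class group
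relative to the boundary. With a basepoint on $\partial\Sigma$, the group
$\Mod$ acts on the free group $\pi=\pi_1(\Sigma)$ and fixes the boundary
class $\ell$. We choose a free basis $a_1,b_1,\dots,a_g,b_g$ with
$\ell=\prod_i a_ib_ia_i^{-1}b_i^{-1}$.

Write $\pi^{(0)}=\pi$ and $\pi^{(n+1)}=[\pi,\pi^{(n)}]$. For $k\geq2$, put
\[
\Gamma_k=\pi/\pi^{(k-1)},\qquad H=\Gamma_2,\qquad
\LL_{k+1}=\pi^{(k-1)}/\pi^{(k)},
\]
and let $p\colon\pi\to\Gamma_k$ be the quotient map. The mapping classes
acting trivially on $\Gamma_k$ form the \emph{$k$th Torelli group} $\I(k)$.
The \emph{Johnson homomorphism} \cite{Johnson80,Johnson83} is
\[
\tau_k\colon\I(k)\to\Hom(H,\LL_{k+1}),\qquad
\tau_k(\phi)(a)=\phi(a)a^{-1}\bmod\pi^{(k)}.
\]
Its kernel is $\I(k+1)$.

Morita \cite{Morita93} refined $\tau_k$ using the bar complex $C_*(\pi)$.
Choose $C\in C_2(\pi)$ with $\partial C=-[\ell]$. Since $H_2(\pi)=0$, any
two choices differ by a boundary, so every choice represents the same
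fundamental class of the capped-off surface. For the same reason, given
$\phi\in\I(k)$ there is a $D\in C_3(\pi)$ with $\partial D=\phi C-C$. The
image $p(D)$ is a cycle, and the \emph{Morita homomorphism} is
\[
\tilde\tau_k\colon\I(k)\to H_3(\Gamma_k),\qquad
\tilde\tau_k(\phi)=[p(D)].
\]
It is independent of $C$ and $D$ \cite[Theorem~3.1]{Morita93}.

Let $G_k$ be the real Mal'cev completion of $\Gamma_k$, with Lie algebra
$\g_k$ and compact quotient $X_k=\Gamma_k\backslash G_k$. Let
$C_*(\g_k)=\Lambda^*\g_k$ be the Lie algebra chain complex, with boundaries
$B_*(\g_k)$. The action of $\Mod$ on $\Gamma_k$ induces one on the
finite-dimensional real vector space
\[
V_k=C_3(\g_k)/B_3(\g_k).
\]
There is a natural injection, recalled in Section~\ref{se:nil}:
\begin{equation}\label{eq:j}
j\colon H_3(\Gamma_k)\cong H_3(X_k;\Z)\into H_3(X_k;\R)\cong
H_3(\g_k)\into V_k.
\end{equation}

A map $f$ from $\Mod$ to a $\Mod$--module is a \emph{crossed homomorphism}
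if $f(\phi\psi)=f(\phi)+\phi f(\psi)$. Morita extended $\tau_2$ to such a
map in \cite{Morita93Invent}. Extensions of higher Johnson homomorphisms,
in various senses, are due to Morita \cite{Morita96}, Hain \cite{Hain},
Perron \cite{Perron} and Kawazumi \cite{Kawazumi}. The theorems below are
those of Day \cite{Day07}, and our purpose is to simplify their proofs.

\begin{maintheorem}[Day]\label{mt:A}
For each $k\geq2$ there is a crossed homomorphism
$\epsilon_k\colon\Mod\to V_k$, for the natural action on $V_k$, such that
$\epsilon_k(\phi)=j(\tilde\tau_k(\phi))$ for all $\phi\in\I(k)$.
\end{maintheorem}

Day's first proof integrates over homotopies in a contractible space of
maps $\Sigma\to X_k$. A separate argument with compatible fundamental
domains then identifies the result with Morita's map. Two later proofs
push Morita's chain $p(D)$ directly into $C_*(\g_k)$. For this they need a
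chain map $C_*(\Gamma_k)\to C_*(\g_k)$ that induces the usual map on
homology and commutes with automorphisms at the chain level. Day
\cite{Day09} builds one by polynomial straightening of simplices, and
Massuyeau \cite{Massuyeau} uses one constructed by Suslin and Wodzicki
\cite{SW}.

We do without this chain map. We choose Morita's chains in a larger
complex, which has the homology of $\pi$ and has evident equivariant maps
\emph{to} both $C_*(\pi)$ and $C_*(\g_k)$. The only thing that has to be
constructed equivariantly is one $1$--cycle, and a one-parameter subgroup
provides it.

Let $\lal_{k+1}$ be the kernel of $\g_{k+1}\to\g_k$, let
$\g_{k+1}^{(1)}=[\g_{k+1},\g_{k+1}]$, and put
\[
W_k=C_2(\g_{k+1})/(\g_{k+1}^{(1)}\wedge\lal_{k+1}).
\]
Symplectic duality gives an injection
$\iota\colon\Hom(H,\LL_{k+1})\into W_k$, written out in
Equation~\eqref{eq:iota}.

\begin{maintheorem}[Day]\label{mt:B}
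For each $k\geq2$ there is a $\Mod$--equivariant linear map
$\exd\colon V_k\to W_k$ such that the crossed homomorphism
$\exd\circ\epsilon_k$ agrees with $\iota\circ\tau_k$ on $\I(k)$.
\end{maintheorem}

Here a short computation replaces both the comparison of spectral sequences
in \cite{Day07} and the appeal there to Morita's formula for $\tau_k$ in
terms of $\tilde\tau_k$.

\begin{remark}
The map $\epsilon_k$ depends on the choice of one $2$--chain. Its
cohomology class does not (Proposition~\ref{pr:class}), and hence neither
does the class of $\exd\circ\epsilon_k$.
\end{remark}

\begin{maincorollary}[Day]\label{mc:C}
For each $k\geq 2$, the maps
$\phi\mapsto(\phi\I(k),\epsilon_k(\phi))$ and
$\phi\mapsto(\phi\I(k),\exd\epsilon_k(\phi))$ induce injective
homomorphisms
\begin{align*}
\Mod/\I(2k-1)&\into(\Mod/\I(k))\ltimes V_k,\\
\Mod/\I(k+1)&\into(\Mod/\I(k))\ltimes\exd(V_k).
\end{align*}
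\end{maincorollary}

Section~\ref{se:nil} collects standard facts. We define $\epsilon_k$ in
Section~\ref{se:construction} and finish the proof of Main
Theorem~\ref{mt:A} in Section~\ref{se:morita}. Section~\ref{se:johnson}
treats the other two statements.

\subsection{Attributions}
Integrating invariant forms on $X_k$, representing $\ell$ by a
one-parameter subgroup, and the map $\exd$ are all ideas from
\cite{Day07}. That Morita's chains give a crossed homomorphism when taken
modulo boundaries is the ``tautological'' extension of \cite{Massuyeau},
whose target has infinite rank. The complex we use is the textbook one for
equivariant homology \cite[Chapter~VII.7]{Brown}. The contribution of this
note is the observation that working in this complex makes both the
extension and its comparison with $\tilde\tau_k$ formal.

\section{Background on nilmanifolds}\label{se:nil}

\subsection{Actions}
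By Mal'cev's theorems \cite[Chapter~II]{Raghunathan}, $\Gamma_k$ is a
cocompact lattice in a simply connected nilpotent Lie group $G_k$, and
homomorphisms between such lattices extend uniquely to the Lie groups. So
$\Mod$ acts on $G_k$ and $\g_k$, the subgroup $\I(k)$ acts trivially, and
the projection $G_{k+1}\to G_k$ is equivariant. The map
$\exp\colon\g_k\to G_k$ is a diffeomorphism, with inverse $\log$. The Lie
algebra $\g_k$ is free nilpotent of class $k-1$ on the logarithms of the
images of the $a_i$ and $b_i$.

\subsection{Homology}
For a group $\Pi$, let $F_*(\Pi)$ be the bar resolution, with $\Z$--basis
the tuples $(\gamma_0,\dots,\gamma_n)$. Its coinvariants are $C_*(\Pi)$,
and $[\ell]$ is the class of $(1,\ell)$. For a manifold $M$, let $S_*(M)$
be the complex of smooth singular chains with integer coefficients, which
computes $H_*(M;\Z)$. We write $\aug$ for the augmentation of either
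complex, extended by zero to positive degrees.

We use the comparison theorem \cite[Chapter~I.7]{Brown}: between two free
resolutions of $\Z$ over $\Z\Pi$ there is an augmentation-preserving
$\Pi$--chain map, it is unique up to $\Pi$--chain homotopy, and it is a
homotopy equivalence. For example, $G_k$ is contractible, so $S_*(G_k)$ is
a free resolution over $\Z\Gamma_k$, with coinvariants $S_*(X_k)$. Any
comparison map $F_*(\Gamma_k)\to S_*(G_k)$ induces the canonical
isomorphism
\[
\kappa\colon H_*(\Gamma_k)\to H_*(X_k;\Z).
\]

The boundary map of $C_*(\g_k)$ is
\[
\partial(\xi_1\wedge\dots\wedge\xi_n)=\sum_{r<s}(-1)^{r+s}
[\xi_r,\xi_s]\wedge\xi_1\wedge\dots\widehat{\xi_r}\dots\widehat{\xi_s}
\dots\wedge\xi_n.
\]
It is dual to the exterior derivative on $\Lambda^*\g_k^*$, the
left-invariant forms on $G_k$. For a smooth $n$--simplex $\sigma$ in
$G_k$, define $v(\sigma)\in\Lambda^n\g_k$ by
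\[
\alpha(v(\sigma))=\int_\sigma\alpha
\qquad\text{for all }\alpha\in\Lambda^n\g_k^*.
\]
This is unchanged by left translation of $\sigma$, so it defines a map
\[
v\colon S_*(X_k)\to C_*(\g_k).
\]
By Stokes's theorem, $v$ is a chain map. A homomorphism of Lie groups
pulls back left-invariant forms to left-invariant forms, so $v$ commutes
with the action of $\Mod$ and with the projection from level $k+1$ to
level $k$.

The map \eqref{eq:j} is $j=v_*\circ\kappa$. It is injective by two
published results, used just as in \cite{Day07}. Nomizu \cite{Nomizu}
proved that the invariant forms compute the de Rham cohomology of $X_k$;
dually, $v_*\colon H_*(X_k;\R)\to H_*(\g_k)$ is an isomorphism. Igusa and
Orr \cite[Theorem~5.9]{IO} proved that $H_3(\Gamma_k)$ is torsion-free.
Neither result enters the construction of $\epsilon_k$ or the proof that
it extends $j\circ\tilde\tau_k$.

\begin{remark}
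Day writes $G_k/\Gamma_k$ and uses the opposite sign for $\partial$.
Conventions for $\tilde\tau_k$ and for symplectic duality also vary by a
sign in the literature. Such signs are absorbed by negating $\epsilon_k$
or $\exd$.
\end{remark}

\section{The construction}\label{se:construction}

\subsection{A complex and an invariant cycle}
Fix $k\geq2$, and let $\pi$ act on $G_k$ by left translation through $p$.

\begin{definition}
For $\Pi=\pi$ or $\Pi=\Gamma_k$, let
\[
E_*(\Pi)=\bigl(F_*(\Pi)\otimes_{\Z}S_*(G_k)\bigr)_\Pi
\]
be the coinvariants of the diagonal action. Let $u$ and $w$ be the chain
maps induced by $1\otimes\aug$ and $\aug\otimes1$, respectively.
\end{definition}

The group $\Mod$ acts on both tensor factors. This action descends to
$E_*(\Pi)$, because $\phi(\gamma\cdot\eta)=\phi(\gamma)\cdot\phi(\eta)$
for $\gamma\in\Pi$ and any chain $\eta$. We obtain a commutative diagram
of $\Mod$--equivariant chain maps:
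\[
\xymatrix{
C_*(\pi)\ar[d]_p & E_*(\pi)\ar[l]_u\ar[d]^p\\
C_*(\Gamma_k) & E_*(\Gamma_k)\ar[l]_u\ar[r]^w & S_*(X_k)\ar[r]^v
& C_*(\g_k).
}
\]
The subgroup $\I(k)$ acts trivially on the bottom row. Put
\[
\nu=v\circ w\circ p\colon E_*(\pi)\to C_*(\g_k).
\]

\begin{lemma}\label{le:resolution}
Both maps $u$ induce isomorphisms on homology. In particular,
$H_2(E_*(\pi))=H_3(E_*(\pi))=0$. Moreover, $\kappa[u(\eta)]=[w(\eta)]$
for every cycle $\eta$ of $E_*(\Gamma_k)$.
\end{lemma}

\begin{proof}
The group $\Pi$ freely permutes the product basis of
$F_*(\Pi)\otimes S_*(G_k)$. By the K\"unneth theorem, this complex is
therefore a free resolution of $\Z$ over $\Z\Pi$. The comparison theorem
shows that $1\otimes\aug$ is a $\Pi$--homotopy equivalence. This proves
the first assertion, and the second follows because $\pi$ is free. If
$f\colon F_*(\Gamma_k)\to S_*(G_k)$ is a comparison map, then so are
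$f\circ(1\otimes\aug)$ and $\aug\otimes1$. These two maps are thus
$\Gamma_k$--homotopic, which proves the last assertion.
\end{proof}

Let $\rho(t)=\exp(t\log p(\ell))$, for $0\leq t\leq 1$. This is a smooth
$1$--simplex in $G_k$ from the identity $e$ to $p(\ell)$. Define
\[
\lambda=(1,\ell)\otimes e+(\ell)\otimes\rho\ \in E_1(\pi).
\]

\begin{lemma}\label{le:lambda}
The chain $\lambda$ is a $\Mod$--invariant boundary, with
$u(\lambda)=[\ell]$ and $\nu(\lambda)=\log p(\ell)$.
\end{lemma}

\begin{proof}
Mapping classes fix $\ell$, hence also $\log p(\ell)$, $\rho$ and
$\lambda$. The two formulas follow from the definitions, since $\rho$ has
constant left-invariant velocity $\log p(\ell)$. We have
\[
\partial\lambda=(\ell)\otimes p(\ell)-(1)\otimes e,
\]
which vanishes in the coinvariants. As $\ell$ is a product of commutators,
$u(\lambda)$ is zero in $H_1(\pi)$. So $\lambda$ is a boundary by
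Lemma~\ref{le:resolution}.
\end{proof}

\subsection{The crossed homomorphism}

\begin{definition}\label{de:epsilon}
Fix $c\in E_2(\pi)$ with $\partial c=-\lambda$. For $\phi\in\Mod$, choose
$D_\phi\in E_3(\pi)$ with $\partial D_\phi=\phi c-c$, and set
\[
\epsilon_k(\phi)=\nu(D_\phi)+B_3(\g_k)\ \in V_k.
\]
\end{definition}

\begin{claim}\label{cl:crossed}
The map $\epsilon_k$ is a well-defined crossed homomorphism.
\end{claim}

\begin{proof}
The chain $\phi c-c$ is a cycle because $\lambda$ is invariant. Since
$H_2(E_*(\pi))=0$, the chain $D_\phi$ exists. Since $H_3(E_*(\pi))=0$, it
is unique up to a boundary, and $\nu$ takes boundaries into $B_3(\g_k)$.
Finally,
\[
\partial(D_\phi+\phi D_\psi)=\phi\psi c-c,
\]
so we may take $D_{\phi\psi}=D_\phi+\phi D_\psi$. Applying the equivariant
map $\nu$ gives
$\epsilon_k(\phi\psi)=\epsilon_k(\phi)+\phi\epsilon_k(\psi)$.
\end{proof}

\begin{proposition}\label{pr:class}
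The class of $\epsilon_k$ in $H^1(\Mod;V_k)$ is independent of $c$.
\end{proposition}

\begin{proof}
Any other choice is $c+\partial\eta$ for some $\eta\in E_3(\pi)$. For it
we may use $D_\phi+\phi\eta-\eta$. This changes $\epsilon_k$ by the
coboundary of the class of $\nu(\eta)$.
\end{proof}

\section{Agreement with Morita's homomorphism}\label{se:morita}

\begin{proof}[Proof of Main Theorem~\ref{mt:A}]
By Claim~\ref{cl:crossed}, it remains to evaluate $\epsilon_k$ on
$\phi\in\I(k)$. Such a $\phi$ acts trivially on $E_*(\Gamma_k)$, so
$\eta=p(D_\phi)$ is a cycle. The chains $C=u(c)$ and $D=u(D_\phi)$ satisfy
$\partial C=-[\ell]$ and $\partial D=\phi C-C$. Hence $u(\eta)=p(D)$
represents $\tilde\tau_k(\phi)$. By Lemma~\ref{le:resolution},
\[
j(\tilde\tau_k(\phi))=v_*\kappa[u(\eta)]=v_*[w(\eta)]
=\nu(D_\phi)+B_3(\g_k)=\epsilon_k(\phi).\qedhere
\]
\end{proof}

\section{Extending the Johnson homomorphisms}\label{se:johnson}

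In this section $\g=\g_{k+1}$, $\lal=\lal_{k+1}$, and $q$ denotes any map
induced by $G_{k+1}\to G_k$. The ideal $\lal$ is central, and it lies in
$\g^{(1)}$ because $k\geq2$. For $a\in\pi$ we write $\log a$ for the
logarithm of its image in $G_{k+1}$, and we put $x_i=\log a_i$ and
$y_i=\log b_i$.

The logarithm is an injective homomorphism $\LL_{k+1}\to\lal$. The map
$\iota$ is the symplectic duality $\Hom(H,\LL_{k+1})\cong H\otimes\LL_{k+1}$
followed by the injections
\[
H\otimes\LL_{k+1}\into(\g/\g^{(1)})\otimes\lal\cong
(\g\wedge\lal)/(\g^{(1)}\wedge\lal)\into W_k.
\]
Explicitly,
\begin{equation}\label{eq:iota}
\iota(f)=\sum_{i=1}^g\bigl(x_i\wedge\log f(b_i)-y_i\wedge\log f(a_i)\bigr)
\bmod\g^{(1)}\wedge\lal.
\end{equation}

\begin{definition}
Given an element of $V_k$, lift a representative to $C_3(\g)$ and take its
boundary. The class of this boundary in $W_k$ is the value of $\exd$.
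\end{definition}

\begin{claim}
The map $\exd$ is well defined, linear and $\Mod$--equivariant.
\end{claim}

\begin{proof}
The kernel of $q\colon C_3(\g)\to C_3(\g_k)$ is spanned by the elements
$\xi\wedge\xi'\wedge\zeta$ with $\zeta\in\lal$. The boundary of such an
element is $-[\xi,\xi']\wedge\zeta\in\g^{(1)}\wedge\lal$, so the choice of
lift does not matter. A boundary can be lifted to a boundary, so the
choice of representative does not matter either. Linearity and
equivariance follow from those of $q$ and $\partial$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:B}]
The composite $\exd\circ\epsilon_k$ is a crossed homomorphism because
$\exd$ is equivariant. By Main Theorem~\ref{mt:A}, its restriction to
$\I(k)$ is the same for every choice of $c$, so we may make a convenient
choice. Let $\lambda'$, $\nu'$, $c'$ and $D'_\phi$ be the objects of
Section~\ref{se:construction} at level $k+1$. Then $q(\lambda')=\lambda$
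and $\nu q=q\nu'$. We may thus take $c=q(c')$ and $D_\phi=q(D'_\phi)$, and
then $\nu'(D'_\phi)$ is a lift of $\nu(D_\phi)$. With
$z=\nu'(c')\in\Lambda^2\g$, we get
\begin{equation}\label{eq:principal}
\exd\epsilon_k(\phi)=\phi z-z\bmod\g^{(1)}\wedge\lal.
\end{equation}
(Day obtains a formula of this kind in \cite[Proposition~3.6]{Day09}.)

We next find the leading term of $z$. By Lemma~\ref{le:lambda} and the
Baker--Campbell--Hausdorff formula,
\[
\partial z=-\log\ell\equiv-\sum_i[x_i,y_i]
=\partial\sum_ix_i\wedge y_i\pmod{[\g,\g^{(1)}]}.
\]
Since $\g$ is free nilpotent of class at least $2$, the map $\partial$
induces an isomorphism from
$\Lambda^2\g/(\g^{(1)}\wedge\g)=\Lambda^2(\g/\g^{(1)})$ onto
$\g^{(1)}/[\g,\g^{(1)}]$. Therefore
\begin{equation}\label{eq:z}
z\equiv\sum_ix_i\wedge y_i\pmod{\g^{(1)}\wedge\g}.
\end{equation}

Now let $\phi\in\I(k)$, and write its action on $\g$ as $1+T$. The image
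of $T$ lies in the central ideal $\lal$, so $\phi$ fixes all brackets and
$T(\g^{(1)})=0$. For $a\in\pi$ we have $\phi(a)=\tau_k(\phi)(a)\cdot a$ in
$\Gamma_{k+1}$, with the first factor central. Hence
$T(\log a)=\log\tau_k(\phi)(a)$. Since
$\lal\wedge\lal\subset\g^{(1)}\wedge\lal$, all $\xi,\xi'\in\g$ satisfy
\[
(\phi-1)(\xi\wedge\xi')\equiv\xi\wedge T\xi'-\xi'\wedge T\xi
\pmod{\g^{(1)}\wedge\lal}.
\]
The right side lies in $\g^{(1)}\wedge\lal$ when $\xi\in\g^{(1)}$, so the
error term in \eqref{eq:z} does not contribute to \eqref{eq:principal}.
We conclude that in $W_k$,
\[
\exd\epsilon_k(\phi)=\sum_i(x_i\wedge Ty_i-y_i\wedge Tx_i)
=\iota(\tau_k(\phi)).\qedhere
\]
\end{proof}

Like Day, we deduce the corollary using a theorem of Heap
\cite[Corollary~23]{Heap}.

\begin{theorem}[Heap]
We have $\ker\tilde\tau_k=\I(2k-1)$.
\end{theorem}

\begin{proof}[Proof of Main Corollary~\ref{mc:C}]
The group $\I(k)$ acts trivially on $V_k$, hence on $\exd(V_k)$, so both
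semidirect products are defined. The two maps are homomorphisms on $\Mod$
by the crossed homomorphism identity. Their kernels lie in $\I(k)$, and
are the kernels of $j\circ\tilde\tau_k$ and $\iota\circ\tau_k$. As $j$ and
$\iota$ are injective, these are $\I(2k-1)$ and $\I(k+1)$.
\end{proof}

\begin{remark}
In \cite{Day07} the second embedding is stated with $W_k$ in place of
$\exd(V_k)$. The smaller space is needed for the semidirect product to
make sense: by \eqref{eq:principal}, an element of $\I(k)$ with
$\tau_k(\phi)\neq0$ acts nontrivially on $W_k$.
\end{remark}

\section{Final remarks}

Day \cite[Theorem~1.4]{Day09} used polynomial straightening to obtain an
extension of $\tilde\tau_k$ whose target is a free abelian group of finite
rank. The existence of such an extension also follows from the
construction above.

\begin{proposition}
There is a finitely generated, free abelian, $\Mod$--invariant subgroup of
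$V_k$ that contains $j(H_3(\Gamma_k))$ and $\epsilon_k(\Mod)$.
\end{proposition}

\begin{proof}
The $\Z$--span of $\log\Gamma_k$ is a lattice in $\g_k$
\cite[Theorem~2.12 and the remarks after it]{Raghunathan}. The image $N$
of its third exterior power in $V_k$ is finitely generated and
$\Mod$--invariant, and spans $V_k$ over $\R$. The groups $H_3(\Gamma_k)$
and $\Mod$ are finitely generated, the first because $X_k$ is compact and
the second by \cite[Chapter~4]{FM}. So for suitable reals $r_1,\dots,r_m$,
the invariant subgroup $A=r_1N+\dots+r_mN$ contains $j(H_3(\Gamma_k))$ and
the values of $\epsilon_k$ on a finite symmetric generating set. The
crossed homomorphism identity then gives $\epsilon_k(\Mod)\subset A$.
Being finitely generated and torsion-free, $A$ is free abelian.
\end{proof}

The longer constructions do give information that ours does not. The group
$A$ need not be discrete in $V_k$, whereas \cite{Day09} controls
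denominators, and \cite{Massuyeau} gives canonical formulas on the Ptolemy
groupoid. We have also not compared the values of our $\epsilon_k$ outside
$\I(k)$ with those of the earlier extensions, since none of the main
statements requires it.

\end{document}
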